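\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BD}{\mathbb D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\HH}{\ddot H}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tr}{tr}

\title{Type $A$ DAHA and the Skein Algebra of the Torus at All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

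\begin{abstract}
Morton and Samuelson conjectured that the double affine Hecke algebra of $GL_n$ is the HOMFLYPT skein algebra of $n$-tangles in the torus with a base string. Bittmann, Chandler, Mellit and Novarini proved this for generic parameters. We determine the skein algebra, as a bimodule over the DAHA, over every commutative ring and for all parameters. The conjecture holds if and only if $1-t^d$ is invertible for all $d\geq1$, where $t$ is the parameter of the base string. Over a field in which $t$ has finite order $\ell$, we give central generators for the kernel of the map from the DAHA, and a basis of the skein algebra over the image. The map is then injective exactly when $q^\ell=1$, and the skein algebra is nonzero exactly when $q^{n\ell}=1$.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work of Morton and Samuelson \cite{MS} on two algebras attached to a thickened torus with a distinguished vertical \emph{base string}. The first is spanned by braids on $n$ strands. These satisfy the HOMFLYPT relation with parameter $q=s^2$, and a strand may cross the base string at the cost of a scalar $t$. Morton and Samuelson identified this algebra with the \emph{double affine Hecke algebra} (DAHA) $\HH$ of $GL_n$. The second algebra, $\Sk_n$, is spanned by all framed $n$-tangles. They conjectured that the natural map
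\[
\varphi:\HH\longrightarrow\Sk_n
\]
is an isomorphism, and showed that it is onto when denominators are allowed. Bittmann, Chandler, Mellit and Novarini \cite{BCMN} used doubly periodic tableaux and fusion categories to prove injectivity when the parameters are indeterminates over $\mathbb C$. Thus $\varphi$ is an isomorphism once all nonzero polynomials in $s$ and $t$ are inverted. Related results for the $GL_N$ and $SL_N$ skein algebras at generic $q$ are due to Gunningham, Jordan and Vazirani \cite{GJV}.

Our aim is to describe $\varphi$ with no hypothesis on the ground ring or on the parameters. To each primitive vector $x\in\BZ^2$ we attach an explicit $\HH$-bimodule $M_x$. It is obtained by adjoining to $\HH$ loops $A_{x,1},A_{x,2},\dots$ of direction $x$ whose generating series satisfies a $t$-difference equation. Our main result, Theorem~\ref{thm:main}, states that over any commutative ring, multiplication is an isomorphism from the ordered tensor product over $\HH$ of all the $M_x$ onto $\Sk_n$.

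Suppose that the ground ring is a field in which $t$ has finite order $\ell$. Then the answer is very different from the generic one. The kernel $\CI$ of $\varphi$ is generated by the central elements $e_j(X_1^\ell,\dots,X_n^\ell)$ with $q^{j\ell}\neq1$, together with their analogues in the other directions. The skein algebra is a free $\HH/\CI$-module on the ordered monomials in the loops $A_{x,d}$ with $\ell\mid d$ (Theorem~\ref{thm:root}). Moreover (Theorem~\ref{thm:nonzero}),
\[
\varphi\text{ is injective}\iff q^\ell=1,\qquad\qquad \Sk_n\neq0\iff q^{n\ell}=1.
\]
This gives the exact range of the Morton--Samuelson conjecture: over any commutative ring, $\varphi$ is an isomorphism if and only if all the elements $1-t^d$ are invertible (Theorem~\ref{thm:iff}). In that range we also find a basis for tangles with arbitrarily oriented endpoints, that is, for the whole skein category (Theorem~\ref{thm:mixed}).

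As these statements show, $\Sk_n$ is not flat over the ring of parameters, so a faithful representation of the generic algebra cannot determine it. We instead puncture the torus at up to three points. The skein modules of the punctured tori are free, and we filter them by length in a nonpositively curved metric. A geodesic which bends around a puncture becomes shorter when that puncture is filled in. Only straight lines remain, and the only relations among them come from sliding a loop once around the torus.

Several ingredients have earlier sources. Freeness of the skein module of links in a thickened surface with boundary is due to Przytycki \cite{Prz} (see also \cite{Lie}); we need a version adapted to length, and prove it by Birkhoff's method of curve shortening. Kaiser \cite{Kai} relates skein relations to families of loops through string topology. Honda, Krutowski, Tian and Yuan \cite{HKTY} compute completed braid skein algebras by Morse theory on loop spaces. The formula for passing a loop through a strand appears in \cite{Mor,BSW}. Our proof of nonvanishing uses periodic tableaux in the manner of Cherednik and Suzuki--Vazirani \cite{Ch,SV}.

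In Section~\ref{sec:loops} we construct the bimodules $M_x$. In Section~\ref{sec:taut} we study punctured tori, and in Section~\ref{sec:closed} we fill in the punctures and prove the main theorem. Section~\ref{sec:root} treats roots of unity and ends with the application to the conjecture.

\section{The DAHA and Loops on the Torus}\label{sec:loops}

\subsection{The skein algebra and the double affine Hecke algebra}

Let $R$ be a commutative ring with invertible elements $s,t,v$ and an element $\delta$ such that
\[
z\delta=v^{-1}-v,\qquad\text{where } z=s-s^{-1}.
\]
We put $q=s^2$. The universal such ring $R_0$ is a noetherian domain in which $z$ is not a unit. All the constructions of this section commute with base change from $R_0$.

\begin{definition}
Let $\Sigma$ be an oriented surface with a base point $*$, and fix finitely many framed oriented endpoints in $\Sigma\times\{0,1\}$. The \emph{skein module} is spanned over $R$ by the isotopy classes of framed oriented tangles in $(\Sigma\setminus\{*\})\times[0,1]$ with these endpoints. We impose the relation $D_+-D_-=zD_0$ at a crossing. A positive curl is worth $v^{-1}$, a trivial circle is worth $\delta$, and moving a strand through the base string $\{*\}\times[0,1]$ gives a factor $t^{\pm1}$, according to the sign of the passage.

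For $\Sigma=T^2$, with $n\geq1$ inputs at the bottom and $n$ outputs above them, we obtain an algebra $\Sk_n$. The product $DD'$ is $D$ placed on top of $D'$.
\end{definition}

In \cite{MS,BCMN} the parameter of the base string is written $c^2$. We refer to the coordinate in $[0,1]$ as the \emph{height}.

\begin{definition}
The DAHA $\HH$ is generated over $R$ by invertible elements $\sigma_1,\dots,\sigma_{n-1}$, $X_1,\dots,X_n$ and $\pi$. Set $X_{i+n}=t^{-1}X_i$ for all $i\in\BZ$. The $\sigma_i$ satisfy the braid relations, the $X_i$ commute, and
\begin{gather*}
\sigma_i-\sigma_i^{-1}=z,\qquad \sigma_iX_i\sigma_i=X_{i+1},\qquad \sigma_iX_j=X_j\sigma_i\quad(j\not\equiv i,i+1 \bmod n),\\
\pi X_i\pi^{-1}=X_{i+1},\qquad \pi\sigma_i\pi^{-1}=\sigma_{i+1}\quad(i\leq n-2),\qquad \pi^n\sigma_i=\sigma_i\pi^n.
\end{gather*}
\end{definition}

The generators of \cite{BCMN} are $T_i=s\sigma_i$. The algebra $\HH$ is free over $R$ \cite{Ch}. By \cite[Theorem 3.7]{MS}, it is the algebra of $n$-strand braids in $T^2\setminus\{*\}$ modulo the crossing relation and the base string relation.

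To fix the picture, place $*$ and the points $1,\dots,n$ from south to north on a meridian, inside a small round disc $\BD$. Then $\sigma_i$ is a positive half twist, $X_i$ takes the $i$th point once around its circle of latitude, and $\pi$ moves every point north to the next one. The orientation of the circles of latitude and the sign in the base string relation are chosen so that the relations above hold. Framing braids by a constant vector field defines $\varphi:\HH\to\Sk_n$.

An orientation preserving diffeomorphism of $T^2$ which fixes $\BD$ pointwise acts on both algebras. It preserves a constant vector field up to homotopy relative to $\BD$, so $\varphi$ is equivariant.

\subsection{Loops of latitude}

On power series in $u$ without constant term, with coefficients in a commutative $R$-algebra, consider the abelian group law
\[
a\oplus b=a+b+zab,\qquad\text{so that}\qquad 1+z(a\oplus b)=(1+za)(1+zb).
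\]
We write $\ominus$ for the corresponding subtraction. Put
\begin{equation}\label{eq:h}
h(u)=\frac{-zu}{(1-u)^2},\qquad\text{so that}\qquad 1+zh(u)=\frac{(1-qu)(1-q^{-1}u)}{(1-u)^2},
\end{equation}
and let $\bh(u)=h(X_1u)\oplus\dots\oplus h(X_nu)$.

Let $\tr$ be the operation which closes the northernmost strand of a braid by an untwisted arc just north of its endpoints. Let $X$ be the one-strand braid going once around a circle of latitude, and define
\[
A_d=v\tr(X^d),\qquad a(u)=\sum_{d\geq1}A_du^d.
\]
Up to framing, $A_d$ is the closure of $(\sigma_1\cdots\sigma_{d-1})^{\pm1}$ in a thin solid torus. The following formula is known in other normalizations \cite{Mor,BSW}.

\begin{lem}\label{lem:slide}
In a thickened annulus of latitude with one vertical strand, let $a^N(u)$ and $a^S(u)$ denote $a(u)$ placed north and south of the strand. Then $a^S(u)=a^N(u)\oplus h(Xu)$.
\end{lem}

\begin{proof}
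Work with two strands and put $y_i=X_iu/(1-X_iu)$. We have $a^N=v\tr(y_2)$ and $a^S=v\tr(\sigma_1y_1\sigma_1^{-1})$. The relation $\sigma_1X_1=X_2\sigma_1-zX_2$ gives $\sigma_1y_1=y_2\sigma_1-z(1+y_1)y_2$. Equivalently, $y_2\sigma_1^{-1}=\sigma_1y_1+zy_1y_2$. Therefore
\[
\sigma_1y_1\sigma_1^{-1}=y_2-z(1+y_1)\sigma_1y_1-z^2y_1(1+y_1)y_2.
\]
The map $\tr$ is $R[X_1]$-linear on both sides, and $\tr(\sigma_1)=v^{-1}$. Since $-zy_1(1+y_1)=h(X_1u)$, the formula follows.
\end{proof}

We regard $A_d$ as an element of $\Sk_n$ by placing it just north of $\BD$. The $A_d$ commute with each other and with all $X_i$ and $\sigma_i$. The loop $\pi^{-1}A_d\pi$ lies just south of the $n$th strand, so
\begin{equation}\label{eq:pi}
\pi^{-1}a(u)\pi=a(u)\oplus h(X_nu).
\end{equation}

Let $\Lambda=R[X_1,\dots,X_n]^{\mathfrak S_n}$, and let $P=\Lambda[A_1,A_2,\dots]$ be the polynomial ring, graded by $\deg X_i=1$ and $\deg A_d=d$. Define homogeneous elements $r_d,\rho_d\in P$ by
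\[
\sum_d r_du^d=a(tu)-\bigl(a(u)\oplus\bh(u)\bigr),\qquad \rho(u)=\sum_d\rho_du^d=a(tu)\ominus a(u)\ominus\bh(u).
\]
The first series is the second one multiplied by $1+z(a\oplus\bh)$. Hence
\begin{equation}\label{eq:rrho}
(r_1,\dots,r_{d-1})=(\rho_1,\dots,\rho_{d-1}),\qquad r_d\equiv\rho_d \mod (\rho_1,\dots,\rho_{d-1}).
\end{equation}
Note also that
\begin{equation}\label{eq:leading}
\rho_d\in(t^d-1)A_d+\Lambda[A_1,\dots,A_{d-1}].
\end{equation}

Apply Lemma~\ref{lem:slide} to each of the $n$ strands, and then the base string relation. Inside any annulus of latitude containing $\BD$, this gives
\begin{equation}\label{eq:south}
(\text{the loop $A_d$ placed south of }\BD)=A_d-t^{-d}r_d.
\end{equation}
On the closed torus, the positions north and south of $\BD$ are isotopic. Thus all $r_d$, and so all $\rho_d$, vanish in $\Sk_n$.

\begin{example}
For $n=1$ we have $r_1=(t-1)A_1+zX$ and $r_2=(t^2-1)A_2+z^2XA_1+2zX^2$. Let $R=\mathbb C$. If $t=1$, the first relation shows that $\Sk_1=0$ unless $q=1$. If $t=-1$, the two relations give $z(s+s^{-1})^2X^2=0$, so $\Sk_1=0$ unless $q^2=1$.
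\end{example}

\begin{definition}
Let $M^\circ$ be the algebra generated by $\HH$ and commuting elements $A_1,A_2,\dots$ which commute with all $X_i$ and $\sigma_i$ and satisfy \eqref{eq:pi}. Let $M=M^\circ/(\rho_1,\rho_2,\dots)$.
\end{definition}

We have just constructed a homomorphism $M\to\Sk_n$ extending $\varphi$.

\begin{lem}\label{lem:M}
The $\rho_d$ are central in $M^\circ$. The monomials in the $A_d$ form a basis of $M^\circ$ as a left $\HH$-module; that is, $M^\circ\simeq\HH\otimes_\Lambda P$.
\end{lem}

\begin{proof}
We have $\pi^{-1}\bh(u)\pi=\bh(u)\oplus h(tX_nu)\ominus h(X_nu)$. Together with \eqref{eq:pi}, this shows that $\rho(u)$ commutes with $\pi$. It clearly commutes with the other generators.

The relations allow us to move the $A_d$ to the right, so the monomials span. For independence we may take $R=R_0$, with fraction field $K$. The equation $\alpha(tu)=\alpha(u)\oplus\bh(u)$ has a unique solution without constant term, and its coefficients lie in $K\otimes\Lambda$. The series $\pi^{-1}\alpha(u)\pi$ and $\alpha(u)\oplus h(X_nu)$ both solve the same equation with $\pi^{-1}\bh\pi$ in place of $\bh$, so they are equal. Hence, for central variables $c_1,c_2,\dots$, there is a homomorphism
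\[
M^\circ\to(K\otimes\HH)[c_1,c_2,\dots],\qquad a(u)\mapsto\alpha(u)\oplus\textstyle\sum_dc_du^d.
\]
It sends $A_d$ to $c_d$ plus a polynomial in $c_1,\dots,c_{d-1}$ over $K\otimes\Lambda$. The images of the monomials are therefore independent.
\end{proof}

\subsection{Loops in all directions}

A \emph{direction} is a primitive vector $x\in H_1(T^2)=\BZ^2$. For each direction choose an orientation preserving diffeomorphism $g_x$ which fixes $\BD$ pointwise and takes the class of a circle of latitude to $x$. Put $A_{x,d}=g_x(A_d)$.

Let $M_x^\circ$ and $M_x$ be $M^\circ$ and $M$, with $\HH$ acting on both sides through $g_x^{-1}$. Composing $M\to\Sk_n$ with $g_x$ gives a map of $\HH$-bimodules $M_x\to\Sk_n$.

\begin{definition}
Fix any total order on the directions. Set
\[
\CT^\circ=\varinjlim\,M^\circ_{x_1}\otimes_{\HH}\dots\otimes_{\HH}M^\circ_{x_k},\qquad \CT=\varinjlim\,M_{x_1}\otimes_{\HH}\dots\otimes_{\HH}M_{x_k}.
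\]
The limits run over the finite sets $\{x_1<\dots<x_k\}$, and the transition maps insert factors $1$. Let $\mu:\CT^\circ\to\CT\to\Sk_n$ be given by multiplication.
\end{definition}

By Lemma~\ref{lem:M}, $\CT^\circ$ is a free left $\HH$-module. A basis is given by the \emph{ordered monomials} $A_{x_1,d_1}\cdots A_{x_k,d_k}$, in which $k\geq0$ and the pairs $(x_i,d_i)$ weakly increase in lexicographic order.

\section{Taut Tangles on Punctured Tori}\label{sec:taut}

\subsection{Preliminaries}\label{sec:setup}

Give $T^2=\BR^2/\BZ^2$ its flat metric, and let $o$ be the centre of $\BD$. Choose $p_1,p_2,p_3$ so that $o,p_1,p_2,p_3$ are in \emph{general position}: three distinct lifts of these points to $\BR^2$ are collinear only if they are lifts of the same point. For each direction $x$, fix a straight closed annulus $N_x$ of direction $x$ which has $o$ on its core and contains no $p_i$.

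Now fix a number $L_0$ and a finite set $\CX$ of directions containing all those of length at most $L_0$. Shrink $\BD$ to radius $\eta$, and let $B_i$ be the open disc of radius $\eta$ around $p_i$. We take $\eta$ so small that the following conditions hold for the closures of these four discs.
\begin{itemize}
\item[(G1)] For $x\in\CX$, the strips of direction $x$ swept out by $B_1,B_2,B_3$ are disjoint from each other and from $N_x$, and $\BD$ lies in the interior of $N_x$.
\item[(G2)] A segment in $\BR^2$ of length at most $L_0$ meets three distinct lifts of the discs only if they are lifts of the same disc.
\end{itemize}
For $x\in\CX$ we may assume, after an isotopy relative to $\BD$, that $g_x$ maps an annulus of latitude around $\BD$ onto $N_x$. We transport the words north and south by $g_x$. The northern boundary of $N_x$ is the \emph{reference line} of direction $x$, and we place $A_{x,d}$ along it.

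For a nonempty subset $J\subseteq\{1,2,3\}$, let $\Sigma_J=T^2\setminus\{p_i:i\in J\}$, and let $S_J$ be its skein module. Choose an arc from $*$ to a puncture, and multiply each tangle by $t^{\pm k}$, where $k$ is its intersection number with this arc. This identifies $S_J$ with the skein module without base string. Up to units, we may therefore ignore the base string in $S_J$.

Choose a smooth function $\kappa$ which vanishes on $(-\infty,0]$, with $\kappa''>0$ on $(0,\infty)$ and $\kappa'$ unbounded. We give $\Sigma_J$ the metric obtained by multiplying flat lengths by $\exp\kappa(\log(\eta/r))$ on each $B_i$ with $i\in J$, where $r$ is the distance to $p_i$. This metric is complete and has flaring ends. It is negatively curved on these discs and flat elsewhere. Removing $i$ from $J$ decreases the metric strictly on $B_i$ and leaves it unchanged elsewhere.

We use the following standard consequences of nonpositive curvature \cite[Part II]{BH}. Each homotopy class of arcs with fixed ends contains a unique geodesic. Each nontrivial free homotopy class of loops contains a closed geodesic. The latter is unique unless it misses the $B_i$ with $i\in J$. In that case we call it \emph{flat}, and the geodesics of its class fill a flat strip.

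A \emph{class} $\gamma$ will mean a homotopy class of unframed tangles without contractible closed components. Its length $|\gamma|$ is the total length of a geodesic representative. Since the ends flare, there are finitely many classes of bounded length.

Finally, we move the endpoints slightly so that their projections are distinct and generic. Precisely, in every $\Sigma_J$, a geodesic through two endpoints is not closed and meets the set of endpoints only twice. Almost every position will do, since only countably many geodesic segments join two given points. It follows that geodesic arcs joining endpoints in pairs are transverse to themselves, to each other and to all closed geodesics.

\subsection{A basis adapted to length}

The \emph{length} of a tangle is the length of its projection to $\Sigma_J$. Let $F_{<L}S_J$ be the span of the tangles of length less than $L$, and put $F_{\leq L}=\bigcap_{\epsilon>0}F_{<L+\epsilon}$. For $J'\subseteq J$, the natural map $S_J\to S_{J'}$ respects these filtrations.

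\begin{lem}\label{lem:disc}
Let $U$ be a convex disc containing at most one endpoint. Let $D$ be a tangle of length less than $L$ whose projection crosses $\partial U$ transversally at distinct points. Then $D$ is a linear combination of tangles of length less than $L$ which agree with $D$ outside $U$, and which over $U$ consist of geodesic chords stacked one above another. The order of stacking can be prescribed for each matching, except that a chord ending at a top (bottom) endpoint must be the highest (lowest).
\end{lem}

\begin{proof}
Use induction on the number of crossings in $U$. Switching a crossing preserves the length. Smoothing it lowers the number of crossings and changes the length as little as we wish. We may thus assume that over $U$ the components are stacked in the prescribed order, that the arcs are monotone in height, and that the closed components are descending. The closed components are then unknots and contribute scalars. Up to framing, each arc is isotopic within its layer to the chord with the same ends, which is no longer than the arc.
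\end{proof}

\begin{definition}
Take an embedded tangle, called the \emph{core}, whose components are graphs of height functions over geodesic arcs and over distinct unoriented primitive closed geodesics. Replace each closed component by a thin satellite whose pattern is a product of loops $A_d$, each running in one of the two senses. A tangle isotopic to the result, with any framing, is called \emph{taut}.
\end{definition}

Every class $\gamma$ contains a taut tangle. Such a tangle lies in $F_{\leq|\gamma|}$, since the projections of the satellites can be made arbitrarily thin.

\begin{lem}\label{lem:taut}
Two taut tangles of the same class $\gamma$ agree up to a unit modulo $F_{<|\gamma|}S_J$. If they differ by sliding a flat loop $A_d$ in its strip, the unit has one factor $t^{\pm d}$ for each passage through $*$, and no other factor.
\end{lem}

\begin{proof}
Deform one core into the other by changing heights and by sliding flat loops. Parallel flat loops in the same strip can be brought together and merged, and the order of the factors of a pattern is immaterial. For a generic deformation, the only accidents are finitely many passages of one strand of the core through another, with transverse projections.

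Near such a point, arrange the strands of each satellite one above another, so that they pass in pairs, one pair at a time. Each passage contributes $\pm z$ times a smoothing. The smoothing has two corners, in a ball which meets no other strand, and cutting them saves a fixed amount of length. We can make the projections of the satellites arbitrarily thin while keeping their vertical spacing, and hence this ball. So the smoothing lies in $F_{<|\gamma|}$. The units come only from the framing and the base string.
\end{proof}

\begin{prop}\label{prop:basis}
Choose a taut tangle $D_\gamma$ in each class $\gamma$. For every $L$, the $D_\gamma$ with $|\gamma|<L$ form a basis of $F_{<L}S_J$.
\end{prop}

\begin{proof}
\emph{Spanning.} Let $V$ be the span of these elements. Suppose that the infimum $L_*$ of the lengths of the tangles outside $V$ is less than $L$. Then $F_{<L_*}\subseteq V$. Take tangles $D_m\notin V$ whose lengths tend to $L_*$. Compressing the flaring ends, we may assume that they lie over a fixed compact set.

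Cover this set by finitely many discs of radius $r$, where $r$ is so small that the concentric discs of radius up to $2r$ are convex and contain at most one endpoint. A tangle of length less than $L$ meets some concentric circle of radius between $r$ and $2r$ generically and in at most $L/r$ points. Apply Lemma~\ref{lem:disc} inside such a circle, for each of the discs in turn, and each time keep a term outside $V$. In this way we may assume that the $D_m$ project to broken geodesics with a bounded number of pieces.

After passing to a subsequence, the pieces converge. Their limits form a finite graph with geodesic edges, of total length $L_*$ when counted with multiplicity. We include the endpoints and the limits of the break points among its vertices. Choose small disjoint round discs centred at the vertices, each meeting the graph in radii. Outside these discs, the strands of $D_m$ run along the edges in strips whose width tends to zero. At a cost in length which tends to zero, we push all crossings into the discs, and arrange that along each edge every strand keeps to the right of the strands of opposite orientation.

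Apply Lemma~\ref{lem:disc} in each vertex disc. We stack the chords close to a given oriented diameter consecutively, and place the two orientations of a diameter next to each other. Suppose that a term has a chord, other than a radius to an endpoint, whose ends do not tend to antipodal points. Then its length is at most $L_*-c+o(1)$ for a fixed $c>0$, so it belongs to $V$ for large $m$.

In every other term, all components follow unbroken geodesics, of total length $L_*$. Such a term is a satellite of a core. Each pattern consists of a closed braid beside an oppositely oriented closed braid, either of which may be empty. A closed braid is a linear combination of products of the $A_d$ of the same total degree. This is the usual trace reduction, based on the decomposition $H_d=H_{d-1}+H_{d-1}\sigma_{d-1}^{\pm1}H_{d-1}$ of the finite Hecke algebra. Hence the term is a combination of taut tangles whose classes have length $L_*$, and these lie in $V$ by Lemma~\ref{lem:taut}. We obtain $D_m\in V$, a contradiction.

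\emph{Independence.} It suffices to treat $R_0$. This ring embeds in $\CO=\mathbb Q(t,\delta)[[\epsilon]]$ by $s=1+\epsilon$, with $v$ the root of $v^2+z\delta v-1$ congruent to $1$. We work over $\CO$.

The morphism spaces of the skein category of a disc are free on the matchings. Indeed, the matchings span by the argument of Lemma~\ref{lem:disc}, and they are independent over the fraction field \cite{Bru}. Modulo $\epsilon$ we get the oriented Brauer category at a transcendental parameter, whose additive Karoubi envelope is split semisimple \cite{CW}. Lift idempotents. Every object of the Karoubi envelope over $\CO$ is then a sum of objects with endomorphism ring $\CO$, with no nonzero maps between nonisomorphic ones.

Cut the handlebody $\Sigma_J\times[0,1]$ along discs into a ball. Then $S_J$ is the sum of the skein modules of the ball over all boundary conditions on the cuts, modulo sliding morphisms across the cuts. As in \cite[Section 5.1]{BCMN}, this is a direct sum indexed by the labellings of the cuts by indecomposable objects. Each term is a summand of a free module, so $S_J$ is torsion free.

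Modulo $\epsilon$, crossings and framings are forgotten and the $D_\gamma$ form a basis. A nontrivial relation among them over $\CO$ could be divided by a power of $\epsilon$ and reduced modulo $\epsilon$, so there is none.
\end{proof}

\begin{definition}
A \emph{configuration} $\Gamma$ is a collection of geodesic arcs joining the inputs to the outputs, and of oriented closed geodesics, possibly multiply traversed, in $\Sigma_{123}$. We require its length $|\Gamma|$ to be at most $L_0$ and its flat loops to miss the closures of the $B_i$. Its \emph{support} is the set of $i$ such that $\Gamma$ meets $B_i$.
\end{definition}

\begin{lem}\label{lem:support}
Let $D$ be a taut tangle over a configuration $\Gamma$. If $J$ contains the support of $\Gamma$, then $D$ is taut in $\Sigma_J$ and its class has length $|\Gamma|$. Otherwise $D\in F_{<|\Gamma|}S_J$. Every class of length at most $L_0$ in $\Sigma_J$ is represented by a configuration with support in $J$.
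\end{lem}

\begin{proof}
The first two statements follow by comparing the metrics. For the last, consider a geodesic arc or a nonflat closed geodesic of the class. Outside the $B_i$ with $i\in J$, it consists of straight segments whose ends lie in $\BD$ or on the boundaries of these discs. By (G2), the segments miss every $B_k$ with $k\notin J$. By (G1), the flat loops can be slid off all the closed discs $\overline B_k$.
\end{proof}

From now on the $D_\gamma$ with $|\gamma|\leq L_0$ are chosen over configurations.

\subsection{Layered tangles}

\begin{definition}
A \emph{layered tangle} consists of loops $A_{x_1,d_1},\dots,A_{x_k,d_k}$ and a braid disjoint from them. Here $x_1\leq\dots\leq x_k$ belong to $\CX$, and the loops lie in thin tubes along the reference lines, at constant and successively lower heights.
\end{definition}

At the height of each loop, move the $n$ points of the braid to their standard position without crossing the reference line or $*$. This writes a layered tangle $D$ as a product $b_0A_{x_1,d_1}b_1\cdots A_{x_k,d_k}b_k$ with braids $b_j$. Let $\tau(D)\in\CT^\circ$ be the corresponding tensor. Two ways of moving the points differ by a braid in the complement of the reference line. Such a braid lies in the subalgebra generated by the $g_x(X_i^{\pm1})$ and the $\sigma_i$, so it commutes with the loop in $M_x^\circ$. Thus $\tau$ is well defined.

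Call a class in $\Sigma_i$ \emph{layered} if it contains a layered tangle. For such a class we choose $D_\gamma=b\,A_{x_1,d_1}\cdots A_{x_k,d_k}$, where the monomial is ordered and the braid $b$ lies over geodesic arcs. By (G1), every configuration with empty support defines a layered class in $\Sigma_i$.

\begin{lem}\label{lem:layered}
Let $D$ be a layered tangle in $\Sigma_i$, and write $D=\sum c_\gamma D_\gamma$ in $S_i$. Then only layered classes occur, and $\tau(D)=\sum c_\gamma\tau(D_\gamma)$.
\end{lem}

\begin{proof}
We may take $R=R_0$. Let $\gamma$ be the class of $D$. After adjusting the heights of the loops, deform the braid of $D$ into that of $D_\gamma$ by a generic height preserving homotopy in $\Sigma_i$. At finitely many moments a strand crosses another strand, the base string, or a loop. We then apply the crossing relation, the base string relation, or Lemma~\ref{lem:slide}. These relations hold in $S_i$. They also hold after applying $\tau$: the first two hold in $\HH$, and the third becomes \eqref{eq:pi} if we take the strand concerned to position $n$. At the end, loops of the same direction can be reordered.

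Since $h(u)$ is divisible by $z$, we obtain an identity $D=cD_\gamma+zE$, where $E$ is a combination of layered tangles. It is valid both in $S_i$ and after applying $\tau$. Iterating, we get for every $k$ such an identity
\[
D=\sum_{\gamma\text{ layered}}c_\gamma^{(k)}D_\gamma+z^kE_k.
\]
By Proposition~\ref{prop:basis}, modulo $z^k$ the coefficient $c_\gamma$ equals $c_\gamma^{(k)}$ for layered $\gamma$, and is zero for other $\gamma$. So both assertions hold modulo $z^k$ for all $k$. We conclude because $\bigcap_kz^kR_0=0$ and $\CT^\circ$ is free over $R_0$.
\end{proof}

\section{From Punctured Tori to the Closed Torus}\label{sec:closed}

\subsection{Gluing three punctured tori}

\begin{definition}
An $R$-linear map $f:\CT^\circ\to Q$ is \emph{admissible} if, for each $d\geq1$, at least one of the following holds.
\begin{itemize}
\item[(a)] For every $x$, the map $f$ kills all tensors with a factor in $\rho_dM_x^\circ$.
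\item[(b)] In $P$ we have $\rho_d\equiv\omega_d \bmod(\rho_1,\dots,\rho_{d-1})$ for some homogeneous $\omega_d\in\Lambda$ of degree $d$, and $f$ kills $\HH\,g_x(\omega_d)\,\CT^\circ$ for every $x$.
\end{itemize}
\end{definition}

Alternative (b) will be used at roots of unity.

\begin{prop}\label{prop:glue}
Let $f$ be admissible. There are linear maps $\psi_i:F_{\leq L_0}S_i\to Q$, for $i=1,2,3$, such that
\begin{enumerate}
\item $\psi_i(D)=f\tau(D)$ for every layered tangle $D\in F_{\leq L_0}S_i$;
\item $\psi_i$ and $\psi_j$ induce the same map on $F_{\leq L_0}S_{ij}$.
\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many numbers $L\leq L_0$ are lengths of classes, and we use induction on these. Suppose that the $\psi_i$ have been constructed on $F_{<L}$. Let $D_\gamma$ be a basis vector of $S_i$ with $|\gamma|=L$. If its support is empty, put $\psi_i(D_\gamma)=f\tau(D_\gamma)$. If its support is $\{i\}$, let $j,k$ be the other two indices. Then $D_\gamma\in F_{<L}S_{jk}$, and we put
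\[
\psi_i(D_\gamma)=\psi_j(D_\gamma)=\psi_k(D_\gamma).
\]
When $D_\gamma$ is layered, this value is again $f\tau(D_\gamma)$, by induction. So (1) holds on $F_{\leq L}$ by Lemma~\ref{lem:layered}.

To prove (2), put
\[
\Delta^1=\psi_2-\psi_3,\qquad\Delta^2=\psi_3-\psi_1,\qquad\Delta^3=\psi_1-\psi_2.
\]
For $\{i,j,k\}=\{1,2,3\}$, the map $\Delta^k$ is defined on $F_{\leq L}S_{ij}$ and kills $F_{<L}S_{ij}$. Let $\Gamma$ be a configuration of length $L$. We write $\Delta^k(\Gamma)=0$ if $\Delta^k$ kills one, and hence every, taut tangle over $\Gamma$. We call $\Gamma$ \emph{good} if this holds for all $k$. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:support}, it suffices to show that every $\Gamma$ is good. Lemmas~\ref{lem:taut} and~\ref{lem:support} and the identity $\Delta^1+\Delta^2+\Delta^3=0$ give three rules.
\begin{itemize}
\item[(R1)] If $k$ lies in the support of $\Gamma$, then $\Delta^k(\Gamma)=0$.
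\item[(R2)] The condition $\Delta^k(\Gamma)=0$ is preserved when a flat loop slides without meeting the two discs $B_i$ with $i\neq k$.
\item[(R3)] If two of the $\Delta^k(\Gamma)$ vanish, then $\Gamma$ is good.
\end{itemize}
A flat loop lies in one of the three regions between the strips of (G1). We call it \emph{displaced} if this region does not contain the reference line.

\emph{Step 1: nonempty support.} If the support has at least two elements, (R1) and (R3) apply. Suppose that it is, say, $\{1\}$. Then $\Delta^1(\Gamma)=0$, so each of $\Delta^2(\Gamma)=0$ and $\Delta^3(\Gamma)=0$ is equivalent to goodness. By (R2), goodness is preserved when a flat loop crosses $B_2$ or $B_3$. Such slides take $\Gamma$ to the configuration underlying a basis vector of $S_1$, which is good by the definition of $\psi_1$.

From now on the support is empty. If no loop is displaced, we can slide all loops to their reference lines, and $\Gamma$ is good by (1).

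\emph{Step 2: one displaced loop.} Let this loop $\lambda$ have direction $x$ and multiplicity $d$. We use induction on $d$. Number the discs so that, going north from the reference line, one meets the strips of $B_1,B_2,B_3$ in this order. By (R2), we have $\Delta^1=0$ when $\lambda$ is between the first two strips, and $\Delta^3=0$ when it is between the last two. Moreover $\Delta^2$ vanishes in one of these positions if and only if it vanishes in the other. So it is enough to prove $\Delta^2(\Gamma)=0$ for $\lambda$ between the first two strips.

Take a braid $b$ over the arcs of $\Gamma$. Below it, where the strands are vertical, stack the loops other than $\lambda$ in order along their reference lines. Reserve one slot anywhere in this stack. For $p\in P$ homogeneous of degree $d$, let $D[p]\in S_{123}$ be obtained by inserting $g_x(p)$ over $N_x$ in the slot. For $1\leq j\leq d$ and $p$ homogeneous of degree $d-j$, let $D_j[p]$ be obtained by inserting $g_x(p)$ and, just below it, a loop $A_j$ in the position of $\lambda$.

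If $p$ is a monomial in the $A_i$, these are taut tangles over configurations of length $L$, after parallel loops are separated slightly. If instead $p$ is divisible by a homogeneous element of $\Lambda$ of positive degree, they lie in $F_{<L}$. To see this, consider the braids which take one of the $n$ points around the straight line of direction $x$ through it. Up to order and powers of $t$, they are simultaneously conjugate to the $g_x(X_i)$ in the affine Hecke algebra of $N_x$. Symmetric polynomials are central there, so they can be written as polynomials of the same degree in these straight braids. A nonconstant monomial then gives a tangle over a system of broken geodesics of length $L$. It has a corner where a strand leaves the direction $x$ to enter $b$, and we cut this corner as in Lemma~\ref{lem:taut}.

In particular, the three maps $\psi_i$ take a common value $\psi(D[p])$ on $D[p]$. Sliding the loop $A_j$ south across $B_1$ gives $D_j[p]=D[pA_j]$ in $S_3$. Sliding it north across $B_2$ and $B_3$, until it enters $N_x$ from the south, gives $D_j[p]=D[p(A_j-t^{-j}r_j)]$ in $S_1$, by \eqref{eq:south}. Therefore
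\[
\Delta^2(D_j[p])=t^{-j}\psi(D[p\,r_j]).
\]
For $j<d$ the left side vanishes, by the induction on $d$ or on $L$. By \eqref{eq:rrho}, the map $p\mapsto\psi(D[p])$ thus kills the part of degree $d$ of $(\rho_1,\dots,\rho_{d-1})$, and
\[
\Delta^2(D_d[1])=t^{-d}\psi(D[\rho_d]).
\]
In case (a), put the slot where the order on directions requires it. Then $D[\rho_d]$ is a combination of layered tangles, and $\psi(D[\rho_d])=f\tau(D[\rho_d])=0$. In case (b), put the slot directly under $b$. Then $D[\omega_d]$ is a combination of layered tangles, and $\psi(D[\rho_d])=\psi(D[\omega_d])=f\tau(D[\omega_d])=0$. Since $D_d[1]$ is taut over $\Gamma$, we get $\Delta^2(\Gamma)=0$.

\emph{Step 3: several displaced loops.} We use induction on their number. A displaced loop $\lambda$ can be returned to its reference line by crossing a single strip; let $k(\lambda)$ be the index of that strip. By induction and (R2), $\Delta^{k(\lambda)}(\Gamma)=0$. Take two displaced loops $\lambda,\lambda'$. If $k(\lambda)\neq k(\lambda')$, then (R3) applies.

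Suppose that $k(\lambda)=k(\lambda')=k$. Move $\lambda'$ to its other displaced position, across a single strip of index $k'\neq k$. This changes $k(\lambda')$, so the new configuration is good by the previous case. By (R2) we get $\Delta^{k'}(\Gamma)=0$, and (R3) applies again.
\end{proof}

\subsection{The structure of the skein algebra}

\begin{prop}\label{prop:kernel}
The map $\mu:\CT^\circ\to\Sk_n$ is onto, and every admissible map vanishes on its kernel.
\end{prop}

\begin{proof}
We first explain the order of the choices. Suppose that finitely many diagrams missing $p_1,p_2,p_3$ are given. The disc $\BD$ can be shrunk to any smaller radius by a radial diffeomorphism, supported in the disc of twice its radius, with Lipschitz constant at most $3$. So there is a number $L_0$ which exceeds the flat lengths of the diagrams however much we shrink $\BD$, and also after the small move of the endpoints. We then choose $\CX$ and $\eta$ as in Section~\ref{sec:setup}, with $\eta$ so small that the diagrams miss the $B_i$. They now belong to $F_{\leq L_0}S_{123}$.

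For surjectivity, it is thus enough to show that the image of each $F_{\leq L}S_i$ in $\Sk_n$ lies in the image of $\mu$, for $L\leq L_0$. This follows by induction on $L$. Indeed, a basis vector of $S_i$ of length $L$ is layered if its support is empty, and otherwise it lies in $F_{<L}S_j$ for $j\neq i$.

Let $f$ be admissible and let $\xi\in\ker\mu$. Write $\xi=\sum c_k\tau(D_k)$ with layered tangles $D_k$, taking $\BD$ so small that its double lies in $N_x$ for each direction $x$ that occurs. The formal sum $\sum c_kD_k$ is a finite combination of elementary relations between diagrams: small isotopies, Reidemeister moves and the defining local relations. We may assume that all diagrams involved miss the $p_i$, and that each relation takes place in a disc containing at most one $p_i$.

Make the choices above for these diagrams, including the directions of $\xi$ in $\CX$. The maps $\psi_i$ of Proposition~\ref{prop:glue} take a common value $\psi$ on each diagram. Each elementary relation holds in some $S_i$, so it is killed by $\psi$. Hence $f(\xi)=\sum c_k\psi(D_k)=0$.
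\end{proof}

\begin{thm}\label{thm:main}
For every commutative ring $R$, all parameters $s,t,v,\delta$, every $n\geq1$ and every total order on the directions, multiplication gives an isomorphism of $\HH$-bimodules
\[
\varinjlim\,M_{x_1}\otimes_{\HH}\dots\otimes_{\HH}M_{x_k}\xrightarrow{\ \sim\ }\Sk_n.
\]
\end{thm}

\begin{proof}
The projection $\CT^\circ\to\CT$ satisfies (a) for every $d$. Apply Proposition~\ref{prop:kernel}.
\end{proof}

\subsection{Tangles with arbitrary orientations}

The results of Section~\ref{sec:taut} up to Lemma~\ref{lem:support} do not depend on the orientations of the endpoints. This allows us to treat the other morphism spaces of the skein category.

\begin{thm}\label{thm:mixed}
Suppose that $1-t^d$ is invertible for all $d\geq1$. Fix oriented endpoints in $T^2\times\{0,1\}$ with distinct projections in general position. In each homotopy class of tangles in $T^2\times[0,1]$ without closed components, choose a tangle whose arcs are graphs over straight segments. These tangles form a basis of the skein module of $(T^2,*)$.
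\end{thm}

\begin{proof}
In Section~\ref{sec:setup}, replace $\BD$ in (G2) by small discs around the endpoints. In (G1), replace $N_x$ by any reference line of direction $x$ missing the $p_i$, and drop the condition on $\BD$. A sufficiently small move of the endpoints does not affect the finitely many chosen tangles of length at most $L_0$. Over configurations with empty support, use the same basis vectors $D_\gamma$ for $S_1,S_2,S_3$, with loops on the reference lines. Those without loops are the tangles of the statement.

For each such $D_\gamma$ with loops, select one loop $\lambda$, of multiplicity $d$. Let $D'$ be obtained by sliding $\lambda$ between the first two strips, numbered as in Step 2 of the proof of Proposition~\ref{prop:glue}. Exactly one of the two ways back to the reference line crosses $*$. By Lemma~\ref{lem:taut}, for some unit $c$,
\begin{equation}\label{eq:twoways}
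D'\equiv cD_\gamma\ \text{ in }S_3,\qquad D'\equiv ct^{\pm d}D_\gamma\ \text{ in }S_1,\qquad\text{modulo }F_{<|\gamma|}.
\end{equation}
On the closed torus, $D_\gamma$ is therefore a combination of shorter tangles. Spanning follows as in Proposition~\ref{prop:kernel}.

For independence, let $Q$ be the free module on the tangles of the statement. As in Proposition~\ref{prop:kernel}, it suffices to construct compatible maps $\psi_i$ sending these tangles to the corresponding generators. We follow the proof of Proposition~\ref{prop:glue}. If $D_\gamma$ has empty support and contains loops, \eqref{eq:twoways} lets us choose the common value of the $\psi_i(D_\gamma)$ so that $\Delta^2(D')=0$. Then every configuration in which only $\lambda$ is displaced is good. Steps 1 and 3 are unchanged.

It remains to carry out Step 2 for another loop $\lambda'$ of $D_\gamma$. Number the strips for $\lambda'$, and let $\lambda$ be in any position. By (R2), we have $\Delta^1=0$ when $\lambda'$ is in its first displaced position, and $\Delta^3=0$ when it is in the second. Let $\beta$ be the value of $\Delta^2$ in the first position. Then $\beta$ is also the value of $-\Delta^3$ in the first position and, up to a fixed unit, the value of $\Delta^1$ in the second. By Lemma~\ref{lem:taut}, $\beta$ does not change when $\lambda$ crosses any of the three discs, and it is multiplied by $t^{\pm d}$ when $\lambda$ crosses $*$. A full turn of $\lambda$ gives $(1-t^{\pm d})\beta=0$, so $\beta=0$.
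\end{proof}

\section{The Skein Algebra at Roots of Unity}\label{sec:root}

Until Section~\ref{sec:app}, $R$ is a field in which $t$ has finite order $\ell$. In particular $\ell$ is invertible in $R$. We put $\zeta=q^\ell$.

\subsection{The kernel and a basis}

Define $e_1,\dots,e_n\in\Lambda$ by
\[
\chi(u)=\prod_{i=1}^n(1-X_i^\ell u)=1+\sum_{j=1}^n(-1)^je_ju^j.
\]
Since $X_{n+1}^\ell=X_1^\ell$, the $e_j$ are central in $\HH$.

\begin{definition}
Let $\CI\subseteq\HH$ be the ideal generated by the central elements $g_x(e_j)$, for all directions $x$ and all $1\leq j\leq n$ with $\zeta^j\neq1$.
\end{definition}

\begin{thm}\label{thm:root}
The kernel of $\varphi$ is $\CI$. The algebra $\Sk_n$ is a free left $\HH/\CI$-module on the ordered monomials in the loops $A_{x,d}$ with $\ell\mid d$.
\end{thm}

\begin{proof}
Put $W(u)=\bh(u)\oplus\bh(tu)\oplus\dots\oplus\bh(t^{\ell-1}u)$. Telescoping gives
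\begin{equation}\label{eq:telescope}
\rho(u)\oplus\rho(tu)\oplus\dots\oplus\rho(t^{\ell-1}u)=\ominus W(u),
\end{equation}
and by \eqref{eq:h},
\[
1+zW(u)=\frac{\chi(\zeta u^\ell)\,\chi(\zeta^{-1}u^\ell)}{\chi(u^\ell)^2}.
\]
We claim that the coefficients of $W$ generate the same ideal of $\Lambda$ as the $e_j$ with $\zeta^j\neq1$. If $z=0$, both ideals are zero, so let $z\neq0$. Modulo these $e_j$ we have $\chi(\zeta^{\pm1}u)=\chi(u)$, and hence $W=0$. Conversely, work modulo the coefficients of $W$, and suppose that $j$ is minimal with $\zeta^j\neq1$ and $e_j\neq0$. The coefficient of $u^j$ in $\chi(\zeta u)\chi(\zeta^{-1}u)-\chi(u)^2$ is $\pm(\zeta^j+\zeta^{-j}-2)e_j\neq0$, a contradiction. This proves the claim. As $\rho$ vanishes in $\Sk_n$, equation \eqref{eq:telescope} now gives $\CI\subseteq\ker\varphi$.

Let $Q$ be the quotient of $\CT^\circ$ by $\CI\CT^\circ$ and by all tensors with a factor in $\rho_dM_x^\circ$, for $\ell\nmid d$. Then $\mu$ factors through $Q$. The projection $\CT^\circ\to Q$ satisfies (a) when $\ell\nmid d$. When $\ell\mid d$, the coefficient of $u^d$ on the left of \eqref{eq:telescope} is $\ell\rho_d$ modulo $(\rho_1,\dots,\rho_{d-1})$. So (b) holds, with $\ell\omega_d$ the coefficient of $u^d$ in $\ominus W$. Proposition~\ref{prop:kernel} gives $Q\simeq\Sk_n$.

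By Lemma~\ref{lem:M} and \eqref{eq:leading}, the algebra $M^\circ/(\rho_d:\ell\nmid d)$ is a free left $\HH$-module on the monomials in $A_\ell,A_{2\ell},\dots$. The ordered tensor product of the corresponding bimodules is thus free on the ordered monomials in the $A_{x,d}$ with $\ell\mid d$. The module $Q$ is obtained from it by applying $\HH/\CI\otimes_{\HH}-$. Both assertions follow.
\end{proof}

\subsection{Nonvanishing}

To decide when $\CI$ is proper we deform $t$ away from roots of unity. There we have the following fact.

\begin{lem}\label{lem:ideals}
Let $\HH_K$ be the DAHA over a field $K$ in which the parameter $t$ is not a root of unity. Every two-sided ideal $\CJ$ of $\HH_K$ is stable under all $g_x$.
\end{lem}

\begin{proof}
Grade $\HH_K$ by the degree in $\pi$. Conjugation by $X_1\cdots X_n$ has distinct eigenvalues in distinct degrees, so $\CJ$ is graded. The mapping class group of $T^2$ relative to $\BD$ is generated by conjugates of the Dehn twist along a circle of latitude. Up to rescaling $\pi$, this twist and its inverse act by the automorphisms $\theta^{\pm1}$ which fix the $X_i$ and $\sigma_i$ and send $\pi$ to $\pi X_n^{\pm1}$. It suffices to show that these preserve every ideal.

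Let $E(u)$ be the series with constant term $1$ such that $E(tu)=E(u)\prod_{i=1}^n(1-X_iu)$. Its coefficients are symmetric polynomials. As in Lemma~\ref{lem:M}, uniqueness gives $\pi^{-1}E\pi=E\cdot(1-X_nu)$. So conjugation by $E$ fixes the $X_i$ and $\sigma_i$, and sends $\pi$ to $\pi(1-X_nu)$.

Let $\xi\in\CJ$ be homogeneous. After multiplying by a power of $\pi^n$, we may write $\xi$ without $\pi^{-1}$; let $k$ be its degree. The coefficient of $u^k$ in $E\xi E^{-1}$ lies in $\CJ$ and equals $(-1)^k\theta(\xi)$. For $\theta^{-1}$, replace $X_i$ and $t$ by their inverses in the definition of $E$.
\end{proof}

\begin{thm}\label{thm:nonzero}
The map $\varphi$ is injective if and only if $q^\ell=1$. The algebra $\Sk_n$ is nonzero if and only if $q^{n\ell}=1$.
\end{thm}

\begin{proof}
If $\zeta=1$, then $\CI=0$. Otherwise $\CI$ contains $e_1\neq0$. If $\zeta^n\neq1$, it contains the unit $e_n$. It remains to show that $\CI\neq\HH$ when $\zeta$ has order $e>1$ and $n=em$. We may assume that the field $R$ is infinite.

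\emph{A deformation.} Since $q^e$ is an $\ell$th root of unity, we have $q^et^N=1$ for some $N$. No prime $p$ divides all of $e,N,\ell$, because raising this equation to the power $\ell/p$ would give $\zeta^{e/p}=1$. Changing $N$ by a multiple of $\ell$, we may thus take it positive and coprime to $e$. Then $q=w_0^N$ and $t=w_0^{-e}$ for some $w_0\in R^\times$, and $w_0^\ell$ has order $e$.

Let $\CO=R[y^{\pm1}]$ and $w=w_0y^2$. Let $\HH_\CO$ be the DAHA with $sy^N$, $w^N$ and $w^{-e}$ in place of $s$, $q$ and $t$. It specializes to $\HH$ at $y=1$. In its polynomial representation $\CO[X_1^{\pm1},\dots,X_n^{\pm1}]$ (see \cite{Ch}), the element $\pi$ acts by $X_i\mapsto X_{i+1}$, and
\[
T_i=w^N+\frac{w^NX_i-X_{i+1}}{X_i-X_{i+1}}(s_i-1),
\]
where $s_i$ exchanges $X_i$ and $X_{i+1}$.

\emph{A module.} Choose distinct $c_1,\dots,c_m\in R^\times$ and put $\Omega=\{c_jw^r:1\leq j\leq m,\ r\in\BZ\}$. A \emph{tableau} is a bijection $\nu:\BZ\to\Omega$ such that $\nu(i+n)=w^e\nu(i)$ and $\nu^{-1}(\alpha)<\nu^{-1}(w^N\alpha)$ for all $\alpha\in\Omega$. One example is $\nu(mr+j)=c_jw^r$. Let $\mathfrak a$ be the ideal of Laurent polynomials which vanish at $(\nu(1),\dots,\nu(n))$ for every tableau $\nu$.

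A shift of a tableau is a tableau. Exchanging $i$ and $i+1$ periodically gives a tableau unless $\nu(i+1)=w^N\nu(i)$, and in that case the coefficient of $s_i$ in $T_i$ vanishes at $\nu$. Hence $\mathfrak a$ is a submodule. The quotient $V$ is torsion free over $\CO$. It maps onto $\CO$ by evaluation at a tableau, so $\overline V=V/(y-1)V$ is a nonzero $\HH$-module. The annihilator $\CJ\subseteq\HH_\CO$ of $V$ contains $\mathfrak a$. It is the intersection of $\HH_\CO$ with an ideal over $R(y)$, so it is stable under all $g_x$ by Lemma~\ref{lem:ideals}.

\emph{Nilpotence.} The values $\nu(1),\dots,\nu(n)$ represent each orbit of $\langle w^e\rangle$ on $\Omega$ exactly once. They therefore fall into $m$ blocks of size $e$, one for each $c_j$, and in each block the exponents of $w$ cover all residues modulo $e$. Every large integer $r$ has the form $ke+k'N$ with $k\geq1$ and $k'\geq0$, and then $\nu^{-1}(w^r\alpha)\geq\nu^{-1}(\alpha)+n$. So the differences of exponents within a block are bounded independently of $\nu$.

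For a tableau $\nu$, let $\mathfrak p_\nu$ be the ideal generated by the differences $X_{i'}-w^rX_i$, where $1\leq i,i'\leq n$ and $\nu(i')=w^r\nu(i)$. We have shown that there are only finitely many such ideals. Their product is contained in $\mathfrak a$. Modulo $\mathfrak p_\nu$ and $y-1$, the elements $X_i^\ell$ of a block are the multiples of one of them by all $e$th roots of unity, so that $\chi(u)$ is a polynomial in $u^e$. Hence, if $e\nmid j$, some power of $e_j$ lies in $\CJ+(y-1)\HH_\CO$. By stability the same holds for every $g_x(e_j)$.

The generators of $\CI$ are thus central and act nilpotently on $\overline V\neq0$. They cannot generate the unit ideal.
\end{proof}

\begin{example}
For $t=1$ the base string plays no role. So over a field, the ordinary HOMFLYPT skein algebra of $n$-tangles in $T^2\times[0,1]$ is nonzero if and only if $q^n=1$, whatever the values of $v$ and $\delta$.
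\end{example}

\subsection{Application: the Morton--Samuelson conjecture over any ring}\label{sec:app}

We return to an arbitrary commutative ring $R$.

\begin{thm}\label{thm:iff}
For every $n\geq1$, the map $\varphi:\HH\to\Sk_n$ is an isomorphism if and only if $1-t^d$ is invertible in $R$ for all $d\geq1$.
\end{thm}

\begin{proof}
If these elements are invertible, \eqref{eq:leading} gives $P/(\rho_1,\rho_2,\dots)=\Lambda$. By Lemma~\ref{lem:M} the map $\HH\to M$ is then an isomorphism, and Theorem~\ref{thm:main} shows that $\varphi$ is one too.

Conversely, suppose that some $1-t^d$ lies in a maximal ideal. An isomorphism remains one after base change, so we may replace $R$ by the residue field, in which $t$ has finite order. By Theorem~\ref{thm:root}, $\varphi$ is not injective if $\CI\neq0$, and it is not surjective if $\CI=0$.
\end{proof}

\end{document}
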